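\documentclass[10pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\ch}[1]{\check{#1}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\fg}{\mathfrak{g}}

\title{Finiteness of Atypical Special Points of Exponential Complexity}
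\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Urbanik has shown that a polarized integral variation of Hodge structure with simple adjoint Mumford-Tate group has $O(q^{\ep})$ isolated atypical special points of complexity at most $q$. We prove that, away from the boundary, a ball of radius $q^{-\delta}$ contains only a bounded number of them, and that the same is true at the boundary for sufficiently atypical points. We deduce a finiteness theorem for one-parameter families of varieties with large monodromy and a totally degenerate fibre, in any weight: only finitely many fibres, over number fields of all degrees, carry an absolute Hodge tensor of codimension at least three whose self-intersection is bounded by a fixed power of the multiplicative height. For such tensors, Zilber-Pink is therefore equivalent to an estimate exponentially weaker than that of Masser-W\"ustholz.
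\end{abstract}

\tableofcontents

\subsection*{Conventions}

We use special Mumford-Tate groups. Tensor spaces of even weight are twisted to have weight zero, and polarizations are normalized to be positive on Hodge tensors. The word definable refers to the structure $\mathbb{R}_{\mathrm{an}}$.

\section{Introduction}

\subsection{Background}

Let $(\VV,Q)$ be a polarized integral variation of Hodge structure with non-constant period map on a smooth connected quasi-projective complex variety $S$ of dimension $n$. Write $(\mathbf{G},D)$ for its generic Hodge datum, $\fg$ for the Lie algebra of $\mathbf{G}$, and $\ch{D}$ for the compact dual. Throughout, $\mathbf{G}^{\mathrm{ad}}$ is assumed $\QQ$-simple. We also fix a finite direct sum $\WW$ of tensor powers of $\VV$ of even weight.

\begin{defn}
The \emph{codimension} $c(t)$ of a Hodge tensor $t \in \WW_{s}$ is the rank of
\[ \fg_{\CC} \to \WW_{s,\CC}/F^{0}, \qquad \xi \mapsto \xi t . \]
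Its \emph{complexity} is $Q(t,t)$.
\end{defn}

The number $c(t)$ is the codimension in $D$ of the subdomain along which $t$ stays Hodge. One therefore does not expect $t$ to occur on $S$ when $c(t) > n$.

\begin{defn}
A point of $S(\CC)$ is \emph{isolated} if it lies on no strict special subvariety of positive dimension. For $e \geq 1$, we write $\mathcal{P}_{e}(q)$ for the set of isolated points $s$ which carry an integral Hodge tensor $t \in \WW_{s}$ with $Q(t,t) \leq q$ and $c(t) \geq n+e$.
\end{defn}

Each $\mathcal{P}_{e}(q)$ is finite by the theorem of Cattani-Deligne-Kaplan \cite{CDK}. The Zilber-Pink conjecture, as formulated by Baldi-Klingler-Ullmo \cite[Conj.~2.5]{BKU}, predicts that its size is bounded independently of $q$. Answering a question of Grimm and Monnee \cite{GM}, Urbanik \cite{U25} used the Pila-Wilkie theorem to bound the number of isolated atypical points of complexity at most $q$ by $O(q^{\ep})$.

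The usual way to pass from such a count to finiteness needs two arithmetic inputs. One bounds the logarithmic height of a special point by a polynomial in its degree. The other bounds its complexity by a polynomial in its degree and logarithmic height. For abelian varieties the second input is supplied by Masser-W\"ustholz \cite{MW}, and it underlies the finiteness theorems of Daw-Orr \cite{DO1,DO2}, Papas \cite{Papas} and OpenAI \cite{OAI}. We know of no analogue for general families. Our aim is to obtain finiteness from much less.

\subsection{Atypical Points in Small Balls}

Fix a smooth compactification $\overline{S}$ with normal crossing boundary, and a Riemannian metric on $\overline{S}(\CC)$.

\begin{thm}
\label{ballthm}
Let $\Omega \subset \overline{S}(\CC)$ be a compact set, each point of which lies on at most $k$ branches of the boundary. For every $\delta > 0$ there is a constant $B$ such that, for all $q \geq 1$, a ball of radius $q^{-\delta}$ centred in $\Omega$ contains at most $B$ points of $\mathcal{P}_{k+1}(q)$.
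\end{thm}

No geometric origin is assumed here. When $\Omega \subset S(\CC)$ we may take $k=0$, and the theorem applies to all isolated atypical points. Covering $\Omega$ by $O(q^{2n\delta})$ balls then gives back the estimate $O(q^{\ep})$ on $\Omega$. What matters for us is that $B$ does not grow with $q$ at all.

\subsection{Finiteness}

Now let $f : X \to S$ be a smooth projective morphism over a number field $K \subset \CC$, with $S$ a curve. We take for $\VV$ the \emph{variable part} of $R^{i}f_{*}\ZZ$ modulo torsion. This consists of the primitive classes orthogonal to all primitive classes with finite monodromy orbit.

\begin{defn}
We say $\VV$ has \emph{large monodromy} if its connected algebraic monodromy group is absolutely almost simple and acts absolutely irreducibly. We say $f$ is \emph{totally degenerate} at a point $\infty \in \overline{S} \setminus S$ if, after a finite base change, it has a projective semistable model at $\infty$ in which every intersection of components of the special fibre has cohomology spanned by algebraic cycles.
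\end{defn}

For $s \in S(\overline{\QQ})$ put $d(s) = [K(s):K]$. Let $H(s)$ be the absolute multiplicative Weil height attached to an ample divisor on $\overline{S}$, normalized so that $H(s) \geq 2$. A point carrying an absolute Hodge tensor of positive codimension is always algebraic, as we recall in \S\ref{finsec}.

\begin{thm}
\label{finthm}
Suppose that $\VV$ has large monodromy and that $f$ is totally degenerate at some point. Let $A > 0$. Then only finitely many $s \in S(\overline{\QQ})$ carry an integral absolute Hodge tensor $t \in \WW_{s}$ with $c(t) \geq 3$ and
\begin{equation}
\label{expbound}
Q(t,t) \leq \big( d(s) H(s) \big)^{A} .
\end{equation}
\end{thm}

Thus the points carrying such tensors are finite in number if and only if each of them satisfies (\ref{expbound}) for one common $A$. An estimate of Masser-W\"ustholz type would be (\ref{expbound}) with $\log H(s)$ in place of $H(s)$. The theorem falls short of Zilber-Pink for these families. We do not prove (\ref{expbound}) in general, we do not treat tensors of codimension two, and we do not show that Hodge tensors are absolute.

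The last issue does not arise for divisors on surfaces.

\begin{cor}
\label{NLcor}
Let $X \to S$ be a family of surfaces over a curve, defined over $\overline{\QQ}$ and totally degenerate at some point. Suppose the variable part of $H^{2}$ has $h^{2,0} \geq 3$, and that its connected algebraic monodromy group is the full special orthogonal group. For $s$ in the Noether-Lefschetz locus, let $q(s)$ be the least complexity of a non-zero variable integral Hodge class. Then for each $A$ we have $q(s) > H(s)^{A}$ with finitely many exceptions.
\end{cor}

\paragraph{Example:} Consider the pencil $\ell_{1} \cdots \ell_{m} + sF = 0$ in $\mathbb{P}^{3}$, where $m \geq 5$, and the linear forms $\ell_{j}$ and the form $F$ of degree $m$ are general and defined over $\overline{\QQ}$. Blowing up the planes of the fibre $s=0$ one at a time gives a semistable model whose strata are rational surfaces, lines and points. The discriminant is irreducible and is not a cone, so the pencil has the same monodromy as the universal family by \cite[Lem.~1.5]{Nori}. Corollary~\ref{NLcor} therefore applies. By adjunction, an irreducible curve of degree $e$ gives a primitive integral class of complexity $O(e^{2})$. So on all but finitely many smooth fibres over $\overline{\QQ}$, every curve of degree at most $H(s)^{A}$ has class proportional to the hyperplane class.

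\vspace{0.5em}

One way to verify (\ref{expbound}) is to use Frobenius elements. The primes involved may now be as large as a power of $H(s)$. Call a prime of $K(s)$ \emph{regular} for $s$ if $X_{s}$ has good reduction there, and no two Frobenius eigenvalues on $\VV_{s}$, listed with multiplicity, differ by a root of unity.

\begin{cor}
\label{splitcor}
In the situation of Theorem~\ref{finthm}, suppose $\VV$ is the whole primitive cohomology. Consider the points $s$ for which $\VV_{s,\QQ}$ has an absolute Hodge idempotent of codimension at least three. For each $A$, only finitely many of them have two regular primes of different residue characteristics and of norm at most $(d(s)H(s))^{A}$.
\end{cor}

\subsection{Related Work}

Theorem~\ref{ballthm} is proved by the determinant method of Bombieri-Pila \cite{BP}, in the complex-analytic form due to Binyamini-Novikov \cite{BN1,BN2}. We observe that the Hodge condition is algebraic in the tensor. The tensors can then be rescaled into a small ball, and this one ball serves at every step of the induction. Our use of Ax-Schanuel follows \cite{U25}.

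Theorem~\ref{finthm} combines this with Runge's method on finite covers of $S$; compare \cite{Bom,BiP}. Degenerate fibres were first used to bound heights of special points by Andr\'e \cite{Andre}. That a degeneration also constrains the finite places is an idea we take from Daw-Orr \cite{DO1,DO2} and Urbanik \cite{UG}. For points of bounded degree, the finiteness follows from the open image theorem of Cadoret-Tamagawa \cite{CT}, so the content of Theorem~\ref{finthm} lies in unbounded degree.

\section{Recollections}

By \cite{AndreMT} and our standing assumptions, the connected algebraic monodromy group of $\VV$ is the derived group of $\mathbf{G}$. Write $W$ for a fibre of $\WW$.

A point of $\overline{S}$ on $k$ boundary branches has a neighbourhood meeting $S$ in $(\Delta^{*})^{k} \times \Delta^{n-k}$. After extracting roots of the first $k$ coordinates, the local monodromies are unipotent, with commuting logarithms $N_{1},\dots,N_{k} \in \fg$. Write $x_{j} = e^{2\pi i z_{j}}$ for $j \leq k$, and let $\psi$ be the lifted period map.

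\begin{prop}
\label{localprop}
After shrinking the polydisc, the following hold.
\begin{itemize}
\item[(i)] We have $\psi = \exp(\sum z_{j}N_{j})\,\Psi(x)$, where $\Psi : \Delta^{n} \to \ch{D}$ is holomorphic on a neighbourhood of the closed polydisc.
\item[(ii)] If $t \in W$ is Hodge at a point with $0 \leq \operatorname{Re} z_{j} < 1$ for all $j$, then $|t|$ is bounded by a fixed polynomial in $Q(t,t)$.
\end{itemize}
\end{prop}

\begin{proof}
Part (i) is due to Schmid \cite{Schmid}. The region in (ii) maps into finitely many Siegel sets by \cite[Thm.~1.5]{BKT}, and on a Siegel set the bound is \cite[Lem.~2.2]{U25}.
\end{proof}

\begin{prop}
\label{ASprop}
Let $s \in \mathcal{P}_{1}(q)$, let $\psi$ be a local lift of the period map at $s$, and let $E \subset \ch{D}$ be a closed algebraic set of codimension at least $n$. Then $\psi^{-1}(E)$ has no component of positive dimension through $s$.
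\end{prop}

\begin{proof}
Such a component would have larger dimension than expected. By the Ax-Schanuel theorem \cite[Thm.~1.1]{BT} it would lie in a strict weakly special subvariety $Z$. The connected monodromy group of $Z$ is a proper subgroup of $\mathbf{G}^{\mathrm{der}}$, normal in the Mumford-Tate group of $Z$. If it is non-trivial, the simplicity of $\mathbf{G}^{\mathrm{ad}}$ shows that $Z$ is not Hodge generic. If it is trivial, the period map is constant on $Z$, and $Z$ is not Hodge generic because $s$ is not. In both cases $s$ fails to be isolated.
\end{proof}

The next lemma is a version of the interpolation estimates of \cite{BN1,BN2}. We include a proof to make the uniformity clear. Let $\mathbb{B}$ be the open unit ball of $\CC^{M}$.

\begin{lem}
\label{detlem}
Given $e < M$ and $v > 0$, there is a constant $\kappa$ with the following property. For all positive integers $T$ and $\mu \geq \kappa T^{e}$ there is a constant $C$ such that
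\[ |\det (f_{i}(p_{j}))_{1 \leq i,j \leq \mu}| \leq C \rho^{T\mu/2} \]
whenever $Z \subset \mathbb{B}$ is a closed analytic set of pure dimension $e$ and volume at most $v$, the $f_{i}$ are holomorphic on $\mathbb{B}$ with $|f_{i}| \leq 1$, and the $p_{j}$ are points of $Z$ with $|p_{j}| \leq \rho$.
\end{lem}

\begin{proof}
For each $Z$ we can choose linear coordinates $(u,w) \in \CC^{e} \times \CC^{M-e}$ and a closed polydisc $P' \times P'' \subset \mathbb{B}$ centred at $0$, so that $w$ lies in the interior of $\frac{1}{2}P''$ at every point of $Z \cap (P' \times P'')$. This says that $Z$ avoids a certain compact set. By Bishop's theorem \cite{Bishop}, the sets $Z$ together with the empty set form a compact space for local Hausdorff convergence. Finitely many polydiscs therefore suffice, and we fix one. We may also assume that $\rho$ is small.

Over the interior of $P'$, the set $Z \cap (P' \times P'')$ is a branched cover, of degree $\nu$ bounded in terms of $v$. Each coordinate $w_{l}$ satisfies on it a monic equation of degree $\nu$, with coefficients holomorphic in $u$ and roots in the disc of half radius. Weierstrass division by these equations gives, on the cover,
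\[ f_{i} = \sum_{0 \leq \alpha_{l} < \nu} f_{i,\alpha}(u)\, w^{\alpha} . \]
The $f_{i,\alpha}$ are Cauchy integrals over the distinguished boundary of $P''$, so they are uniformly bounded.

Truncate each $f_{i,\alpha}$ below degree $T$. At most $\nu^{M}T^{e}$ monomials in $(u,w)$ remain, and this is at most $\mu/2$ for suitable $\kappa$. Our matrix is thus the sum of a bounded matrix of rank at most $\mu/2$ and a matrix with entries $O(\rho^{T})$. Expanding the determinant by multilinearity in the rows gives the result.
\end{proof}

We also use three results from outside Hodge theory.

\begin{thm}[Strong approximation \cite{MVW}]
\label{SAthm}
Let $\Gamma$ be a finitely generated Zariski dense subgroup of $\widetilde{\mathbf{G}}(\QQ)$, where $\widetilde{\mathbf{G}}$ is simply connected and absolutely almost simple. For any finite set of sufficiently large primes $\ell$, the group $\Gamma$ surjects onto $\prod_{\ell} \widetilde{\mathbf{G}}(\FF_{\ell})$.
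\end{thm}

\begin{thm}[Seitz \cite{Seitz}; see also \cite{LPS}]
\label{Seitzthm}
Let $G$ be a split simple adjoint group of rank at least two over $\FF_{\ell}$, with $\ell$ a sufficiently large prime. A subgroup of $G(\FF_{\ell})$ which is transitive on the Borel subgroups defined over $\FF_{\ell}$ contains the commutator subgroup of $G(\FF_{\ell})$.
\end{thm}

\begin{thm}[{\cite[\S6.3]{Berk}}]
\label{tamethm}
A connected finite \'etale Galois cover of a punctured disc over $\CC_{p}$, of degree prime to $p$, is obtained by extracting a root of the coordinate.
\end{thm}

\section{Proofs}

\subsection{Proof of Theorem~\ref{ballthm}}

As $\mathcal{P}_{k+1}(q)$ is finite, we may always assume that $q$ is large. Cover $\Omega$ by finitely many small charts of the kind used in Proposition~\ref{localprop}, each with at most $k$ boundary coordinates. When we extract $m$-th roots, a ball of radius $r$ lifts into boundedly many balls of radius $O(r^{1/m})$. It therefore suffices to work in one polydisc $\Delta^{n}$, with balls centred in a fixed compact subset of it.

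Consider the constructible subsets of $\ch{D} \times W_{\CC}$ given by
\begin{align*}
\mathcal{I} &= \{ (F^{\bullet},t) : t \in F^{0}, \ \operatorname{rank}(\fg_{\CC} \to W_{\CC}/F^{0},\ \xi \mapsto \xi t) \geq n+k+1 \}, \\
\mathcal{J} &= \{ (\exp(\textstyle\sum z_{j}N_{j})F^{\bullet},t) : (F^{\bullet},t) \in \mathcal{I}, \ z_{j} \in \CC \} .
\end{align*}
The rank condition bounds the Zariski tangent spaces of each fibre $\mathcal{I}_{t}$, so $\mathcal{I}_{t}$ has codimension at least $n+k+1$ in $\ch{D}$. Each $\mathcal{J}_{t}$ then has codimension at least $n+1$, and it is invariant under the elements $\exp(\sum z_{j}N_{j})$.

By Proposition~\ref{localprop}, each point to be counted gives a pair $(x,t) \in \Delta^{n} \times W$ with $(\Psi(x),t) \in \mathcal{J}$. After decreasing $\delta$, we may assume that $\delta \leq 1$ and
\begin{equation}
\label{smallpair}
|x-b| \leq R^{-\delta}, \qquad |t| \leq R ,
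\end{equation}
where $b$ is the centre of the ball and $R$ is a fixed power of $q$. Write $\mathcal{J}$ as a finite union of locally closed sets, and fix one of them, $\mathcal{J}'$. We call those of our pairs for which $(\Psi(x),t) \in \mathcal{J}'$ the \emph{marked} pairs. They lie on the closed analytic set
\[ \mathcal{Z} = \{ (x,t) \in \Delta^{n} \times W_{\CC} : (\Psi(x),t) \in \overline{\mathcal{J}'} \} . \]
This set is definable, and its fibres over $\Delta^{n}$ are Zariski closed. For an algebraic set $Y \subset W_{\CC}$ we put $\mathcal{Z}_{Y} = \mathcal{Z} \cap (\Delta^{n} \times Y)$.

\begin{lem}
\label{rigidlem}
Let $(x_{0},t_{0})$ be a marked pair, and let $Y$ be a closed algebraic set containing $t_{0}$.
\begin{itemize}
\item[(i)] If $\dim Y \leq 1$, then $x$ is constant on $\mathcal{Z}_{Y}$ near $(x_{0},t_{0})$.
\item[(ii)] If $Y$ is irreducible and $\dim_{(x_{0},t_{0})} \mathcal{Z}_{Y} \geq \dim Y$, then $x_{0}$ is an isolated point of the set $\{ x : \{x\} \times Y \subset \mathcal{Z} \}$.
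\end{itemize}
\end{lem}

\begin{proof}
For (i), let $E$ be the Zariski closure of $\bigcup_{t \in Y} \mathcal{J}_{t}$, which has codimension at least $n$. Since $\mathcal{J}'$ is open in its closure, every $(x,t) \in \mathcal{Z}_{Y}$ near $(x_{0},t_{0})$ has $\Psi(x) \in \mathcal{J}_{t}$. The invariance of $\mathcal{J}_{t}$ gives $\psi(x) \in E$. Proposition~\ref{ASprop} now shows that $x = x_{0}$.

For (ii), let $Z$ be a local component of $\mathcal{Z}_{Y}$ of dimension at least $w = \dim Y$. By (i), the fibre of $Z$ over $t_{0}$ is a single point, so $\dim Z = w$. Suppose $x$ is not constant on $Z$. Then $w \geq 1$, and $Z \cap \{ x = x_{0} \}$ is identified with an analytic germ in $Y$ of dimension less than $w$. A general affine subspace $\Lambda$ of codimension $w-1$ through $t_{0}$ meets $Y$ in a curve, and meets this germ only at $t_{0}$. But $Z \cap \{ t \in \Lambda \}$ has positive dimension, which contradicts (i) for $Y \cap \Lambda$.

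Thus $Z \subset \{x_{0}\} \times Y$. The fibre of $\mathcal{Z}$ over $x_{0}$ is Zariski closed, so it contains $Y$. Finally, $x_{0}$ is isolated by (i) applied to $\{t_{0}\}$.
\end{proof}

The theorem is the case $Y = W_{\CC}$ of the following statement.

\begin{quote}
\textbf{Claim:} Given $w$ and $\nu$, there is a bound, independent of $b$ and $R$, for the number of values taken by $x$ on the marked pairs with $t \in Y$, where $Y \subset W_{\CC}$ is any irreducible closed subvariety of dimension $w$ and degree at most $\nu$.
\end{quote}

We argue by induction on $w$. The varieties $Y$ belong to a semi-algebraic family. So the sets in Lemma~\ref{rigidlem}(ii) belong to a definable family, and have a bounded number of isolated points. This accounts for the marked pairs at which $\mathcal{Z}_{Y}$ has dimension at least $w$, and in particular settles the case $w=0$.

Each remaining pair lies on a component of $\mathcal{Z}_{Y}$ of some dimension $e < w$, which we fix. For a small constant $r > 0$, make the change of coordinates
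\[ (x,t) \mapsto \big( (x-b)/r, \ t/R^{2} \big) , \]
and let $Z$ be the union of the $e$-dimensional components of $\mathcal{Z}_{Y}$ in the unit ball of the new coordinates. The sets $Z$ form a definable family with parameters $(Y,b,R)$, so their volumes are bounded by the Cauchy-Crofton formula. By (\ref{smallpair}), the marked pairs lie within distance $O(R^{-\delta})$ of the origin.

Choose $w$ of the integral coordinates on $W$ which are algebraically independent on $Y$. Let $f_{1},\dots,f_{\mu}$ be the monomials of degree at most $l$ in the corresponding coordinates of $t/R^{2}$, so that $\mu = \binom{l+w}{w}$. Put $T = \lceil 5l/\delta \rceil$. As $e < w$, we may fix $l$ so large that $\mu \geq \kappa T^{e}$. For any marked pairs $p_{1},\dots,p_{\mu}$ on $Z$, Lemma~\ref{detlem} gives
\[ \det (f_{i}(p_{j})) = O(R^{-5l\mu/2}) . \]
Because the tensors are integral, this determinant is either zero or at least $R^{-2l\mu}$ in absolute value. It is therefore zero once $R$ is large.

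It follows that a non-trivial linear combination of the $f_{i}$ vanishes at every marked pair on $Z$. It does not vanish identically on $Y$, so by B\'ezout's theorem it cuts out at most $l\nu$ subvarieties of dimension $w-1$ and degree at most $l\nu$. The inductive hypothesis applies to each of them. This proves the claim and the theorem. \qed

\begin{rem}
In passing from $\mathcal{I}$ to $\mathcal{J}$ we forgot the relations $x_{j} = e^{2\pi i z_{j}}$, since the $z_{j}$ are not confined to a small ball. This is the reason for the index $k+1$ in Theorem~\ref{ballthm}, and for the condition $c(t) \geq 3$ in Theorem~\ref{finthm}.
\end{rem}

\subsection{Proof of Theorem~\ref{finthm}}
\label{finsec}

We first show that a special point has only boundedly many conjugates very close to $\infty$. We then produce more such conjugates than this bound allows.

\paragraph{Reductions:} Replacing $S$ by a finite \'etale cover and enlarging $K$ affects only the value of $A$. Removing finitely many points of $S$ is also harmless. We may therefore assume that $\infty$ is $K$-rational, and that the semistable model, its strata and cycles spanning their cohomology are defined over $K$. Since monodromy is large, the connected monodromy group is $\mathbf{G}$. We may assume that the monodromy group $\Gamma$ lies in the image of $\widetilde{\mathbf{G}}(\QQ)$, with $\widetilde{\mathbf{G}}$ the simply connected cover. We may also assume that $\mathbf{G}$ has rank at least two, as otherwise $\dim D < 3$.

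Take the fibres $V$ and $W$ at a $K$-rational tangential base point at $\infty$. Let $N$ be the logarithm of the local monodromy, and let $M_{\bullet}$ be its monodromy filtration, centred at zero and intersected with the relevant lattice. The weight spectral sequence \cite{Steenbrink,RZ} shows that the limit mixed Hodge structure is of Hodge-Tate type. In particular $N \neq 0$. It also shows, for every prime $\ell$, that:
\begin{itemize}
\item[$(*)$] on $W \otimes \ZZ_{\ell}$ and on $\operatorname{End}(V) \otimes \ZZ_{\ell}$ the odd graded pieces of $M_{\bullet}$ vanish, and the decomposition group at $\infty$ acts on $\gr^{M}_{2j}$ by the $(-j)$-th power of the cyclotomic character.
\end{itemize}

Let $\WW' \subset \WW$ be the orthogonal complement of the monodromy invariants. If a subrepresentation of $W'_{\QQ}$ lies in $M_{0}$, then $N$ kills it, so $\fg$ kills it, so it is zero. Hence finitely many $\Gamma$-translates of $M_{0}W'$ have zero intersection. From now on $\ell$ denotes a sufficiently large prime at which $\mathbf{G}$ is split. In particular, $\Gamma$ fixes no non-zero vector of $W'/\ell$, and has no non-zero orbit inside $M_{0}W'/\ell$.

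\paragraph{Conjugates:} Let $t \in \WW_{s}$ be an integral absolute Hodge tensor with $c(t) > 0$. For $\sigma \in \Aut(\CC)$, the tensor $\sigma t$ is an integral Hodge tensor of the same complexity for the conjugate family. That family again has large monodromy, as one sees $\ell$-adically. We also have $c(\sigma t) = c(t)$, because the de Rham realization of $\fg$ is the Lie algebra of the differential Galois group of the Gauss-Manin connection. By \cite{CDK} the orbit of $s$ under $\Aut(\CC/K)$ is finite, so $s$ is algebraic.

The Galois group of $K(s)$ acts on the lattice of integral absolute Hodge tensors and preserves a definite form. It thus acts through a finite group, of order bounded in terms of the rank of $W$. So the field of definition $L$ of the pair $(s,t)$ has bounded degree over $K(s)$.

Suppose now that there is an infinite sequence of pairs $(s,t)$ as in the theorem, with the points $s$ distinct. Put $q = Q(t,t)$. All conjugates of $s$ lie in $\mathcal{P}_{2}(q)$ for the appropriate conjugate family, and Theorem~\ref{ballthm} applies with $k=1$ and $\Omega$ the whole compactified curve. Covering $\overline{S}(\CC)$ by balls of radius $q^{-1/(4A)}$ gives $d(s) = O(q^{1/(2A)})$. Together with (\ref{expbound}), this shows that $q \leq H(s)^{A'}$ for a constant $A'$. Each $\mathcal{P}_{2}(q)$ is finite, so $h := \log H(s)$ tends to infinity along the sequence.

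For an embedding $\sigma : L \to \CC$, put $\lambda_{\sigma} = \log^{+}(1/\operatorname{dist}(\sigma s, \sigma\infty))$. We apply Theorem~\ref{ballthm} to the finitely many conjugate families, with complexity bound $H(s)^{A'}$ and with $\delta = \ep/A'$. For each $\ep > 0$ this gives a constant $B(\ep)$, independent of the member of the sequence, such that
\begin{equation}
\label{fewconj}
\# \{ \sigma : L \to \CC \ : \ \lambda_{\sigma} \geq \ep h \} \leq B(\ep) .
\end{equation}

\paragraph{Covers:} The projection of $t$ to $\WW'_{s,\QQ}$ is non-zero. Let $v$ be the primitive integral vector on the ray it spans. The finite local system $\WW'/\ell$ is a finite \'etale cover $\mathcal{T}_{\ell} \to S$ over $K$, and $v$ gives an $L$-rational point $y_{\ell}$ of $\mathcal{T}_{\ell}$ above $s$, away from the zero section.

By a \emph{cusp} of a cover of $S$ we mean a point above $\infty$ on its smooth compactification. The cusps of $\mathcal{T}_{\ell}$ correspond to the orbits of local monodromy on $W'/\ell$. Let $E_{\ell}$ be the sum of the cusps which correspond to orbits outside $M_{0}W'/\ell$. This is a $K$-rational divisor. For any divisor $E$ we write $\lambda_{E,w}$ for a Weil function of $E$ at a place $w$.

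\begin{lem}
\label{finiteplacelem}
Fix $\ell$. There are constants $c_{p}$, almost all zero and independent of $(s,t)$, such that $\lambda_{E_{\ell},w}(y_{\ell}) \leq c_{p}$ for every place $w$ of $L$ above a prime $p \neq \ell$.
\end{lem}

\begin{proof}
Let $x$ be a local parameter at $\infty$. The local monodromy has order $\ell$ on $W'/\ell$, so the pullback of $\WW'/\ell$ along $x = \xi^{\ell}$ extends to a finite \'etale cover across $\xi = 0$. This pullback is therefore geometrically trivial above some $w$-adic disc $U = \{ |x| < r_{w} \}$ around $\infty$. The radius depends only on the place of $K$ below $w$. For almost all places, spreading out and Hensel's lemma allow us to take the whole residue disc.

On $U^{*} = U \setminus \{\infty\}$, the geometric monodromy group of each $\WW'/\ell^{a}$ is thus an $\ell$-group. By Theorem~\ref{tamethm} it is generated by the local monodromy. So $M_{\bullet}$ extends to a filtration of $\WW' \otimes \ZZ_{\ell}$ over $U^{*}$, with geometrically constant graded pieces. By $(*)$, the fibre of $\gr^{M}_{2j}$ at any point of $U^{*}(L_{w})$ is a sum of copies of $\ZZ_{\ell}(-j)$. This has no Galois invariants when $j > 0$. As $v$ is Galois invariant, we find that $v \in M_{0}$ whenever $s \in U^{*}$.

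Over $\CC_{p}$, the preimage of $U$ in the compactification of $\mathcal{T}_{\ell}$ is a disjoint union of discs, one around each cusp. For almost all places these are the residue discs of the cusps. We have shown that $y_{\ell}$ lies in none of the discs around the points of $E_{\ell}$, and the bound follows.
\end{proof}

\begin{lem}
\label{twoorbitlem}
Let $O \subset W'/\ell$ be a non-zero $\Gamma$-orbit, and let $K_{1} \supset K$ be a number field over which the corresponding component of $\mathcal{T}_{\ell}$ is defined. Then the decomposition group of $\pi_{1}(S_{K_{1}})$ at $\infty$ is not transitive on $O$.
\end{lem}

\begin{proof}
Map $\pi_{1}(S_{K_{1}})$ to $\GL(V/\ell) \times \FF_{\ell}^{\times}$, using the cyclotomic character on the second factor. Write $\Pi$ for its image, and $\Gamma_{\ell}$ and $\Pi_{\infty}$ for the images of the geometric fundamental group and of the decomposition group. Then $\Pi = \Gamma_{\ell}\Pi_{\infty}$, and $\Pi$ acts on $O$. It also acts by conjugation on the reduction $\fg_{\ell}$ of $\fg$. The kernel of the latter action is central, since $\fg_{\ell}$ acts absolutely irreducibly on $V/\ell$.

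The Jacobson-Morozov grading of $\fg$ is even, so half of it defines a cocharacter $\eta$ of $\mathbf{G}^{\mathrm{ad}}$. Let $P$ be the parabolic subgroup preserving $M_{\bullet}$. By $(*)$, an element of $\Pi_{\infty}$ acts on $\fg_{\ell}$ as the product of a value of $\eta$ and an automorphism which is trivial on $\gr^{M}\fg_{\ell}$. The second factor has $\ell$-power order. It is therefore inner, and it lies in the unipotent radical of $P$. As $\eta$ is central in a Levi factor of $P$, the group $\Pi_{\infty}$ maps into a Borel subgroup of $\mathbf{G}^{\mathrm{ad}}(\FF_{\ell})$.

Let $\Sigma \subset \Pi$ be the stabilizer of a vector of $O$. If $\Pi_{\infty}$ were transitive on $O$, we would have $\Pi = \Sigma\,\Pi_{\infty}$. The group $\Pi$ is transitive on Borel subgroups by Theorem~\ref{SAthm}, so $\Sigma$ would be too. By Theorem~\ref{Seitzthm}, the image of $\Sigma$ in $\mathbf{G}^{\mathrm{ad}}(\FF_{\ell})$ would contain that of $\Gamma_{\ell}$. Since $\Gamma_{\ell}$ is perfect and the kernel is central, taking commutators gives $\Sigma \supset \Gamma_{\ell}$. But $\Gamma$ fixes no non-zero vector.
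\end{proof}

\paragraph{Runge's argument:} Put $d = [L:\QQ]$. After passing to a subsequence, $d$ is either constant or tends to infinity. Choose $m$ so that $2^{m} > d$ in the first case, and $2^{m} > B(1)$ in the second. Fix distinct primes $\ell', \ell'', \ell_{1},\dots,\ell_{m}$ as above.

The points $y_{\ell}$ for these primes define an $L$-rational point $y$ on the fibre product of the $\mathcal{T}_{\ell}$. Passing to a further subsequence, we may assume that $y$ always lies on the same geometric component $Y$. The field of definition $K_{1}$ of $Y$ is then contained in each $L$. By Theorem~\ref{SAthm}, the fibre of $Y \to S$ is a product $\prod_{\ell} O_{\ell}$ of non-zero $\Gamma$-orbits.

Using Lemma~\ref{twoorbitlem}, choose for each $j$ a non-empty proper subset $O_{j}^{+} \subset O_{\ell_{j}}$ stable under the decomposition group. For $I \subset \{1,\dots,m\}$, let $E_{I}$ be the sum of the cusps of $Y$ represented by tuples $(o_{\ell})$ with
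\[ o_{\ell'} \notin M_{0}W'/\ell', \qquad o_{\ell''} \notin M_{0}W'/\ell'', \qquad \{ j : o_{\ell_{j}} \in O_{j}^{+} \} = I . \]
These are $2^{m}$ non-zero effective divisors, defined over $K_{1}$, with disjoint supports. They do not depend on the member of the sequence.

Each $E_{I}$ is ample. So there is an $\ep > 0$ such that the height of $y$ relative to each $E_{I}$ is at least $3\ep h$ once $h$ is large. Moreover $E_{I}$ is contained in the pullbacks of both $E_{\ell'}$ and $E_{\ell''}$, and no place divides both $\ell'$ and $\ell''$. By Lemma~\ref{finiteplacelem}, the finite places contribute at most a constant to this height. For large $h$ we obtain
\begin{equation}
\label{archmass}
\sum_{\sigma : L \to \CC} \lambda_{E_{I},\sigma}(y) \geq 2\ep d h \qquad \textrm{for every } I .
\end{equation}
Two further properties of these Weil functions are needed. First, $\lambda_{E_{I},\sigma}(y) \leq \lambda_{\sigma} + O(1)$, as $E_{I}$ is contained in the pullback of $\infty$. Second, the supports are disjoint, so for a given $\sigma$ at most one of the numbers $\lambda_{E_{I},\sigma}(y)$ exceeds a fixed constant.

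Suppose $d$ is constant. By (\ref{archmass}), each $I$ has an embedding with $\lambda_{E_{I},\sigma}(y) \geq 2\ep h$. For large $h$ these embeddings are distinct, which contradicts $2^{m} > d$.

Suppose instead that $d \to \infty$. The terms of (\ref{archmass}) smaller than $\ep h$ add up to at most $\ep d h$. For large $h$ each other term has $\lambda_{\sigma} \geq \ep h/2$, so by (\ref{fewconj}) there are at most $B(\ep/2)$ of them. Each $I$ therefore has an embedding $\sigma_{I}$ with
\[ \lambda_{E_{I},\sigma_{I}}(y) \geq \frac{\ep d}{B(\ep/2)}\, h \geq 2h , \]
provided $d$ is large. For large $h$ the $\sigma_{I}$ are distinct and satisfy $\lambda_{\sigma_{I}} \geq h$. A second use of (\ref{fewconj}) gives $2^{m} \leq B(1)$, contrary to the choice of $m$. \qed

\subsection{Applications}

\begin{proof}[Proof of Corollary~\ref{NLcor}]
Take $\WW = \VV(1)$. Hodge classes in $\WW$ are algebraic by the Lefschetz $(1,1)$ theorem, so they are absolute. The rank is at least six, so $\SO(V)$ is absolutely almost simple and acts absolutely irreducibly. A non-zero Hodge class $t$ has $Q(t,t) \neq 0$. Hence $\fg_{\CC}\, t = t^{\perp}$, and this surjects onto $W_{\CC}/F^{0}$. Thus $c(t) = h^{2,0} \geq 3$, and Theorem~\ref{finthm} applies.
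\end{proof}

\begin{proof}[Proof of Corollary~\ref{splitcor}]
Let $e$ be the idempotent and $e^{\dagger}$ its adjoint. Consider one of the two regular primes, of residue characteristic $p$. A power $\phi$ of its Frobenius, with exponent bounded in terms of the rank, commutes with $e$ and $e^{\dagger}$. By \cite{Weil2}, the characteristic polynomial of $\phi$ on $\VV_{s} \otimes \ZZ_{\ell}$ has integer coefficients and is independent of the prime $\ell \neq p$. Its roots are distinct by regularity. Its discriminant $\mathfrak{d}$ is thus a non-zero integer, bounded by a fixed power of $d(s)H(s)$.

The commutant of $\phi$ is $\QQ_{\ell}[\phi]$. An idempotent lies in the maximal order of this algebra, so $\mathfrak{d}e \in \ZZ_{\ell}[\phi]$. If $\mathfrak{d}'$ is the discriminant obtained from the other regular prime, then $\mathfrak{d}\mathfrak{d}'e$ is integral at every prime. Also $e$ and $e^{\dagger}$ commute, so $ee^{\dagger}$ is idempotent and $Q(e,e) = \operatorname{tr}(ee^{\dagger})$ is at most the rank.

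The polarization identifies $\operatorname{End}(\VV)$ with the twist of $\VV^{\otimes 2}$ up to a fixed index. A fixed multiple of $\mathfrak{d}\mathfrak{d}'e$ is therefore an integral tensor satisfying (\ref{expbound}) with a larger constant $A$, and Theorem~\ref{finthm} applies.
\end{proof}

\end{document}
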